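\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,eucal,url,cite}
\usepackage{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\cCloc}{\mathcal{C}^\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title{Infinitesimal deformations of Cauchy spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented Riemannian $3$-manifold of positive scalar curvature. Flamencourt and Moroianu proved that the equation for the symmetric endomorphism $A$ of a Cauchy spinor on $M$ has a finite-dimensional space of infinitesimal deformations at every solution. We give a short proof of their theorem, using one integration by parts and Rellich's lemma in place of Hodge theory and elliptic operators. The curvature hypothesis enters as the inequality $|A|<|\tr(A)|$. The same estimate gives finiteness for Cauchy spinors in every dimension.
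\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Cauchy spinors and flat connections}
Let $(M,g)$ be a Riemannian spin manifold. A non-zero spinor $\psi$ is called a \emph{Cauchy spinor}, or a generalized Killing spinor, when
\begin{align}\label{cauchy}
\nabla_X\psi=-\tfrac12 A(X)\cdot\psi,&&(\forall)X\in TM,
\end{align}
for some symmetric endomorphism field $A$. Parallel spinors induce solutions of \eqref{cauchy} on oriented hypersurfaces, with $A$ the Weingarten map, and every real-analytic solution arises in this way \cite{AMM}.

In dimension $3$, Flamencourt and Moroianu \cite{FM} observed that \eqref{cauchy} is locally solvable exactly when the connection $\nabla+*A$ on $TM$ is flat, that is, when
\begin{align}\label{flat}
\R(X,Y)+*d^\nabla A(X,Y)+A(X)\wedge A(Y)=0,&&(\forall)X,Y\in TM.
\end{align}
Following them, we write $\cCloc_M$ for the set of symmetric solutions of \eqref{flat}.

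\subsection*{The finiteness theorem}
Although \eqref{flat} is not elliptic, its linearization at any $A\in\cCloc_M$ has finite-dimensional kernel if $M$ is compact and $\Scal>0$ \cite[Theorem 3.2]{FM}. The proof in \cite{FM} applies Hodge theory to the complex of the flat connection, in order to write a deformation as the derivative of a vector field plus a harmonic form. The symmetry of the deformation is then translated into an equation for that vector field. After adjoining a differential consequence of this equation, one finds from a lemma on the eigenvalues of $A$ that the symbol is injective, and elliptic theory is applied a second time.

We prove the same statement (Theorem~\ref{main}) by estimating the deformation $H$ itself. The trace of \eqref{flat} and its linearization read
\begin{align*}
\tr(A)^2-|A|^2=\Scal,&&\tr(A)\tr(H)=\langle A,H\rangle.
\end{align*}
Thus $\Scal>0$ says that $\kappa:=\max_M|A|/|\tr(A)|$ is less than $1$. Up to errors bounded by a multiple of $\|H\|$, the $L^2$ norms satisfy
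\[
\|\nabla H\|\le\|\delta^\nabla H\|\le\|d\,\tr(H)\|\le\kappa\|\nabla H\|,
\]
by integration by parts, the linearized equation and the Cauchy--Schwarz inequality, respectively. Hence $\|\nabla H\|\le c\|H\|$, and Rellich's lemma concludes. The complete argument is in Sections~\ref{prelim} and~\ref{finite}, and uses no result from \cite{FM}.

\subsection*{Other dimensions}
The estimate does not involve the flat connection, which is a feature of dimension $3$. As a byproduct, we obtain in Section~\ref{higher} a finiteness result for \eqref{cauchy} in any dimension (Proposition~\ref{alldim}). That section is not needed for Theorem~\ref{main}.

\subsection*{Related results}
The closest earlier argument is Moroianu and Semmelmann's proof that Killing spinors on round spheres are rigid among Cauchy spinors \cite[Theorem 5.1]{MS2}. They differentiate the scalar curvature constraint of \cite[Lemma 3.1]{MS1}, bound $d^\nabla H$ by $H$, and apply a Weitzenb\"ock formula \cite{Bou}. We take this outline from them. In their situation $A$ is a multiple of the identity, so $H$ is trace-free and divergence-free. For general $A$ neither property is available, and the step added here is the absorption of the divergence by means of $\kappa<1$.

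This kind of absorption is classical for equations in non-divergence form \cite{Cor,Tal}. In fact $|A|<|\tr(A)|$ is precisely the Cordes condition for the matrix $\tr(A)\Id-A$. A similar use of the Cauchy--Schwarz inequality occurs in the study of hypersurfaces of constant scalar curvature \cite{ACC}. For recent work on other aspects of \eqref{cauchy}, see \cite{FL,Im}. We are not aware of an earlier proof of Theorem~\ref{main} other than that of \cite{FM}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
All objects are smooth, and compact manifolds have no boundary. Vectors and $1$-forms are identified through $g$. Components refer to a local orthonormal frame $(e_i)$, and repeated indices are summed. For a symmetric endomorphism field $S$ we set $S_{jk}:=g(Se_j,e_k)$, $\nabla_iS_{jk}:=g((\nabla_{e_i}S)e_j,e_k)$, and
\begin{align*}
(d^\nabla S)_{ijk}:=\nabla_iS_{jk}-\nabla_jS_{ik},&&(\delta^\nabla S)_k:=-\nabla_iS_{ik}.
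\end{align*}
For any tensor $T$, $|T|^2$ is the sum of the squares of all its components, and $\|T\|$ is its $L^2$ norm. The letter $c$ stands for constants depending only on $(M,g)$ and on the solution being deformed.

The one analytic result we need is \emph{Rellich's lemma} \cite[Chapter III, \S2]{LM}: if $(u_m)$ is a sequence of sections of a Euclidean vector bundle with connection over a compact manifold, and $\|u_m\|+\|\nabla u_m\|$ is bounded, then a subsequence converges in $L^2$.

\subsection{The curvature of the modified connection}
Let $M$ be oriented, of dimension $3$. A skew-symmetric endomorphism $\omega$ is identified with the $2$-form $g(\omega\,\cdot,\cdot)$, and $\R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Hodge star is parallel and $[*U,*V]=U\wedge V$ for vectors $U,V$, so the connection $\nabla+*S$ has curvature
\[
\R^S(X,Y)=\R(X,Y)+*d^\nabla S(X,Y)+S(X)\wedge S(Y).
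\]
For every symmetric $S$ one has
\begin{equation}\label{trace}
\R^S(e_i,e_j)(e_i,e_j)=-\Scal+\tr(S)^2-|S|^2.
\end{equation}
Indeed, the three terms of $\R^S$ contribute respectively $-\Scal$, $2\varepsilon_{ijk}\nabla_iS_{jk}=0$, and $S_{ii}S_{jj}-S_{ij}S_{ji}$, where $\varepsilon_{ijk}$ are the components of the volume form.

\section{Finiteness of the deformation space}\label{finite}

\begin{definition}
An \emph{infinitesimal deformation} of $A\in\cCloc_M$ is a symmetric endomorphism field $H$ such that $\frac{d}{dt}\R^{A+tH}\vert_{t=0}=0$, i.e.,
\begin{align}\label{lin}
*d^\nabla H(X,Y)+H(X)\wedge A(Y)+A(X)\wedge H(Y)=0,&&(\forall)X,Y\in TM.
\end{align}
\end{definition}

In \cite{FM} the line $A+tH$ is replaced by any smooth curve through $A$ with velocity $H$. This leads to the same equation \eqref{lin}, hence to the same vector space.

\begin{theorem}[Flamencourt--Moroianu]\label{main}
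If $(M,g)$ is a compact oriented Riemannian $3$-manifold with $\Scal>0$, then for every $A\in\cCloc_M$ the infinitesimal deformations of $A$ form a finite-dimensional vector space.
\end{theorem}

\begin{proof}
Since $\R^A=0$, Equation \eqref{trace} gives $\tr(A)^2-|A|^2=\Scal>0$, so
\begin{equation}\label{cordes}
|A|<|\tr(A)|\quad\text{everywhere on }M.
\end{equation}
Let $H$ be an infinitesimal deformation. Equation \eqref{lin} shows that $|d^\nabla H|\le c|H|$. Taking $S=A+tH$ in \eqref{trace} and differentiating at $t=0$, we also get
\begin{equation}\label{lintrace}
\tr(A)\tr(H)=\langle A,H\rangle.
\end{equation}

\begin{lemma}\label{estimate}
On a compact Riemannian manifold of any dimension, let $A$ be a symmetric endomorphism field satisfying \eqref{cordes}. Then every symmetric $H$ satisfying \eqref{lintrace} obeys
\[
\|\nabla H\|\le c\,\bigl(\|H\|+\|d^\nabla H\|\bigr).
\]
\end{lemma}

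\begin{proof}[Proof of the lemma]
Expanding the square, $|\nabla H|^2=\frac12|d^\nabla H|^2+\nabla_iH_{jk}\nabla_jH_{ik}$. Moreover,
\[
\nabla_i\bigl(H_{jk}\nabla_jH_{ik}-H_{ik}\nabla_jH_{jk}\bigr)
=\nabla_iH_{jk}\nabla_jH_{ik}-|\delta^\nabla H|^2+H_{jk}(\nabla_i\nabla_j-\nabla_j\nabla_i)H_{ik}.
\]
The left-hand side is a divergence, and the last term is a curvature term, of absolute value at most $c|H|^2$. Integrating, we obtain $\|\nabla H\|^2\le\|\delta^\nabla H\|^2+\frac12\|d^\nabla H\|^2+c\|H\|^2$, hence
\begin{equation}\label{step1}
\|\nabla H\|\le\|\delta^\nabla H\|+\|d^\nabla H\|+c\|H\|.
\end{equation}
By the symmetry of $H$ we have $(d^\nabla H)_{iji}=-(\delta^\nabla H)_j-\nabla_j\tr(H)$, so
\begin{equation}\label{step2}
|\delta^\nabla H|\le|d\,\tr(H)|+c|d^\nabla H|.
\end{equation}
Set $B:=A/\tr(A)$. By \eqref{cordes} and compactness, $B$ is smooth and $\kappa:=\max_M|B|<1$. Equation \eqref{lintrace} says that $\tr(H)=\langle B,H\rangle$. Thus $\nabla_j\tr(H)=\langle B,\nabla_jH\rangle+\langle\nabla_jB,H\rangle$, and the Cauchy--Schwarz inequality yields
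\begin{equation}\label{step3}
|d\,\tr(H)|\le\kappa|\nabla H|+c|H|.
\end{equation}
Together, \eqref{step1}, \eqref{step2} and \eqref{step3} give $(1-\kappa)\|\nabla H\|\le c\,(\|H\|+\|d^\nabla H\|)$.
\end{proof}

Consequently $\|\nabla H\|\le c\|H\|$ for all infinitesimal deformations $H$. If these formed an infinite-dimensional space, it would contain an $L^2$-orthonormal sequence. By Rellich's lemma a subsequence would converge in $L^2$, which is impossible for an orthonormal sequence.
\end{proof}

\begin{rem}
A reader willing to quote elliptic theory, as in the last step of \cite{FM}, can replace Lemma~\ref{estimate} by the following observation. Let $L(H)$ be the left-hand side of \eqref{lin}. By \eqref{lintrace}, infinitesimal deformations lie in the kernel of the first-order operator
\[
H\longmapsto\bigl(L(H),\,d\langle\tr(A)\Id-A,H\rangle\bigr)
\]
acting on symmetric endomorphisms. At a unit covector $\xi$, the symbol of $L$ annihilates only the multiples of $\xi\otimes\xi$. The symbol of the second component sends $\xi\otimes\xi$ to $(\tr(A)-g(A\xi,\xi))\,\xi$, which is non-zero because $|g(A\xi,\xi)|\le|A|<|\tr(A)|$. The operator therefore has injective symbol, hence finite-dimensional kernel. Like the proof in \cite{FM}, this variant works whenever $\tr(A)\Id-A$ is definite.
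\end{rem}

\begin{rem}
The flat example of \cite[Section 3]{FM} is exactly the borderline case $\kappa=1$. On $\mathbb{R}^3/\mathbb{Z}^3$, the endomorphism $A=dx\otimes dx$ solves \eqref{flat} and $|A|=|\tr(A)|=1$, while $H=f(x)\,dx\otimes dx$ solves \eqref{lin} for every periodic function $f$.
\end{rem}

\section{Cauchy spinors in arbitrary dimension}\label{higher}

In general the spinor cannot be eliminated from \eqref{cauchy}, so we deform the pair $(\psi,A)$. An infinitesimal deformation is now a pair $(\phi,H)$, with $\phi$ a spinor and $H$ symmetric, such that
\begin{align}\label{linspin}
\nabla_X\phi=-\tfrac12A(X)\cdot\phi-\tfrac12H(X)\cdot\psi,&&(\forall)X\in TM.
\end{align}

\begin{prop}\label{alldim}
Let $(M,g)$ be a compact connected spin manifold with $\Scal>0$, and let $\psi$ be a Cauchy spinor with endomorphism $A$. Then the space of solutions $(\phi,H)$ of \eqref{linspin} is finite-dimensional.
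\end{prop}

\begin{proof}
We use the real inner product on spinors. For symmetric $S$, the connection $\nabla^S_X:=\nabla_X+\frac12S(X)\cdot$ is metric, so $|\psi|$ is a non-zero constant. If $\Rs$ is the spinorial curvature of $\nabla$, the curvature of $\nabla^S$ is
\begin{equation}\label{spincurv}
\Rs^S(X,Y)=\Rs(X,Y)+\tfrac12\,d^\nabla S(X,Y)\cdot{}+\tfrac14\,[S(X)\cdot,S(Y)\cdot].
\end{equation}
The analogue of \eqref{trace} is the following identity, valid for every spinor $\chi$:
\begin{equation}\label{spintrace}
\langle e_i\cdot e_j\cdot\Rs^S(e_i,e_j)\chi,\chi\rangle=\tfrac12\bigl(\Scal-\tr(S)^2+|S|^2\bigr)|\chi|^2.
\end{equation}
For the first term of \eqref{spincurv}, one has $e_i\cdot e_j\cdot\Rs(e_i,e_j)=\frac12\Scal$, as in the Lichnerowicz formula \cite[Chapter II, \S8]{LM}. The second term contributes nothing: the totally skew part of $d^\nabla S$ vanishes, so $(d^\nabla S)_{ijk}\,e_i\cdot e_j\cdot e_k$ is a vector and acts skew-symmetrically. In an eigenbasis of $S$ with eigenvalues $\lambda_i$, the third term gives $-\frac12\sum_{i\ne j}\lambda_i\lambda_j=-\frac12(\tr(S)^2-|S|^2)$. This proves \eqref{spintrace}.

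Let $(\phi,H)$ solve \eqref{linspin}, and set $A_t:=A+tH$, $\psi_t:=\psi+t\phi$. Then $\nabla^{A_t}_X\psi_t=\frac{t^2}{2}H(X)\cdot\phi$, so $\Rs^{A_t}\psi_t$ is a polynomial in $t$ divisible by $t^2$. Since $\psi$ is nowhere zero, \eqref{spintrace} implies $\Scal-\tr(A_t)^2+|A_t|^2=O(t^2)$, whence \eqref{cordes} and \eqref{lintrace}. The vanishing of the coefficient of $t$ in $\Rs^{A_t}\psi_t$ reads
\[
d^\nabla H(X,Y)\cdot\psi=-2\Rs^A(X,Y)\phi-\tfrac12\bigl([H(X)\cdot,A(Y)\cdot]+[A(X)\cdot,H(Y)\cdot]\bigr)\psi.
\]
As $|Z\cdot\psi|=|Z||\psi|$ for every vector $Z$, we get $|d^\nabla H|\le c(|H|+|\phi|)$. Lemma~\ref{estimate} and Equation \eqref{linspin} now give
\[
\|\nabla H\|+\|\nabla\phi\|\le c\,\bigl(\|H\|+\|\phi\|\bigr),
\]
and Rellich's lemma again excludes an infinite orthonormal sequence of solutions.
\end{proof}

\end{document}
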